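\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mcg}{Mcg}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Rigidity for $3$--manifolds with compressible boundary]{Rigidity for Mapping Class Groups of $3$--Manifolds with Compressible Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a boundary component of genus $g\geq 11$ of a compact orientable $3$--manifold $M$, and suppose that $\Sigma$ can be compressed along $10g/11$ or more disjoint disks without being disconnected. We show that the mapping classes of $\Sigma$ which extend over $M$ form a rigid subgroup: every injection of one of its finite index subgroups into the mapping class group of $\Sigma$ is induced by a homeomorphism. The same is true for the group generated by disk twists. Every $M$ satisfies the hypothesis once enough $1$--handles are attached.

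For compression bodies which are neither trivial nor small we give a complete answer. Their mapping class groups are rigid in this sense, apart from exactly three types, which can be bent.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ivanov \cite{I2}, isomorphisms between finite index subgroups of the mapping class group of a closed surface of genus at least $3$ are induced by homeomorphisms. This is one of the main points of contact between mapping class groups and lattices in Lie groups; see \cite{AS} for an overview. One would like to know which of the naturally occurring subgroups of infinite index remember the surface in the same way. We use the terminology of Hensel \cite{H}.

\begin{definition}
Let $\Sigma$ be a closed oriented surface. A subgroup $\Gamma<\Mcg(\Sigma)$ is \emph{rigid} if each injective homomorphism $\Gamma\to\Mcg(\Sigma)$ is conjugation by a homeomorphism of $\Sigma$, which may reverse orientation.
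\end{definition}

The subgroups in this article come from dimension three. Let $M$ be a compact orientable $3$--manifold and let $\Sigma$ be a component of $\partial M$ of genus $g$. A \emph{meridian} is an essential simple closed curve on $\Sigma$ which bounds a disk in $M$. There are two subgroups
\[ \cT(M)<\cE(M)<\Mcg(\Sigma). \]
The \emph{twist group} $\cT(M)$ is generated by the Dehn twists about meridians, and $\cE(M)$ consists of the mapping classes which extend to homeomorphisms of $M$. Let $h(M)$ be the largest number of disjoint meridians whose union does not separate $\Sigma$.

Hensel \cite{H} proved that finite index subgroups of $\cT(M)$ and $\cE(M)$ are rigid if $M$ is a handlebody of genus at least $3$. We show that this is a phenomenon of all $3$--manifolds with sufficiently compressible boundary.

\begin{theorem}[Rigidity]\label{thm:main}
Suppose that $g\geq 11$ and $h(M)\geq 10g/11$. Let $\Gamma<\cE(M)$ be a subgroup which contains a nontrivial power of the Dehn twist about each meridian. Then $\Gamma$ is rigid, and it does not embed in the mapping class group of a closed orientable surface of smaller genus.
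\end{theorem}

This applies to every group between $\cT(M)$ and $\cE(M)$, and to their finite index subgroups. Nothing is assumed about the rest of $M$. In particular:

\begin{corollary}
Let $M_0$ be any compact orientable $3$--manifold with a boundary component of genus $q\geq1$, and obtain $M$ by attaching at least $10q$ orientable $1$--handles to that component. Then all finite index subgroups of $\cT(M)$ and of $\cE(M)$ are rigid.
\end{corollary}

Recall that the meridians of $M$ are the meridians of a unique compression body, the \emph{characteristic compression body} of $M$ \cite{B}. It can be recovered from the abstract groups.

\begin{corollary}\label{cor:comm}
Let $M$ and $N$ have connected boundaries, and let $\Gamma<\cE(M)$ and $\Lambda<\cE(N)$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then every isomorphism $\Gamma\to\Lambda$ is induced by a homeomorphism between the characteristic compression bodies. The abstract commensurator of $\cT(M)$ is the group of all isotopy classes of homeomorphisms of $\Sigma$ which extend over the characteristic compression body.
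\end{corollary}

Rigidity of finite index subgroups of $\Mcg(\Sigma)$ was established by Irmak \cite{Ir} and, for general surfaces, by Shackleton \cite{S} and others. Aramayona--Souto \cite{AS2} treated groups generated by powers of Dehn twists. For handlebodies, Korkmaz--Schleimer \cite{KS} computed the automorphisms of the disk complex, on which \cite{H} is based, and Hensel--Horbez \cite{HH} proved measure equivalence rigidity. All these groups contain powers of the twists about a whole pants decomposition. Outside of that situation, commensurators are known for the Johnson kernel and many other normal subgroups \cite{BM1,BM2}, and for surface braid groups \cite{KY}. The groups in Theorem~\ref{thm:main} are not normal, and unless the characteristic compression body is a handlebody there is no pants decomposition by meridians. The target of an injection therefore has room to spare, and the main task is to show that this room is not used.

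\bigskip
For compression bodies themselves we can say exactly when rigidity holds. A compression body $C$ has \emph{type $(h,p)$} if it is the boundary connected sum of $h$ solid tori and $p$ products $F_i\times[0,1]$, where the $F_i$ are closed orientable surfaces of positive genus. We take $\Sigma$ to be its exterior boundary; see \cite{O} for the structure of $\cE(C)$. We leave aside the trivial types $(0,0)$ and $(0,1)$, and the \emph{small} types $(1,0)$, $(1,1)$ and $(0,2)$ of \cite{BV}, for which $\cE(C)$ is the stabilizer of a curve. The next two theorems cover all other types.

\begin{theorem}[Compression bodies]\label{thm:cb}
Let $C$ have type $(h,p)$, where $2h+p\geq5$ or $(h,p)=(0,4)$. Then every finite index subgroup of $\cE(C)$ is rigid.
\end{theorem}

\begin{theorem}[Flexibility]\label{thm:flex}
Let $C$ have type $(2,0)$, $(1,2)$ or $(0,3)$. Then $\cE(C)$ has a finite index subgroup with an automorphism which is not induced by a homeomorphism of $\Sigma$.
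\end{theorem}

The case $p=0$ of Theorem~\ref{thm:cb} is Hensel's theorem, which we quote.

\begin{corollary}\label{cor:class}
Let $C$ be as in Theorem~\ref{thm:cb}, and let $C'$ be any compression body. Then $\cE(C)$ and $\cE(C')$ are abstractly commensurable if and only if $C$ and $C'$ are homeomorphic.
\end{corollary}

Theorem~\ref{thm:flex} shows that Theorem~\ref{thm:main} needs some hypothesis, but we do not expect the constant $10/11$ to be optimal. We do not decide the case of a general $M$ with few handles, and we do not consider targets of larger genus.

\subsection*{Methods of Proof}
As in Ivanov's strategy, we study an injection through the images of Dehn twists. We do not, however, try to show at the outset that twists go to twists. In Section~\ref{sec:tight} we attach to a subsurface $W$ of the source a subsurface of the target, of at least the same complexity. When the complexities agree we call $W$ \emph{tight}, and Shackleton's theorem then provides a homeomorphism between the two. This is a local version of the rank arguments in \cite{AS2,H}.

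In Section~\ref{sec:glue} we glue homeomorphisms which are defined on the complements of disk systems. They are ambiguous by twists about the disks, and the ambiguity is removed by a connectivity argument, in the spirit of \cite{KS}. Theorem~\ref{thm:cb} follows in Section~\ref{sec:cb}.

Section~\ref{sec:twist} contains the main new step. A first count shows that only a bounded number of disjoint six-holed spheres can fail to be tight. Away from these, we assemble the tight ones along a triangulation to obtain an embedding of a subsurface which carries all the genus left after compression, although the group need not contain twists about its nonplanar curves. A second count shows that this subsurface uses up all the spare room. The use of arcs and triangles here goes back to \cite{I2}.

In Section~\ref{sec:flex} we prove Theorem~\ref{thm:flex} by bending along an edge of a tree of meridians.

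\section{Preliminaries}

Curves are simple, closed and essential, and subsurfaces are essential. Both are considered up to isotopy. A curve \emph{in} a subsurface is non-peripheral there. The complexity $\xi(W)$ is the number of curves in a pants decomposition of $W$, which may be disconnected. The \emph{pieces} of a multicurve are the components of the surface cut along it, and their boundary components are \emph{holes}. Each curve of the multicurve gives two holes, its \emph{sides}. Isotopies of subsurfaces and of arcs may rotate the holes.

\subsection{Factors of a mapping class}
Let $\phi$ be a mapping class of a closed surface of genus at least $2$, and take a pure power of it. The \emph{factors} of $\phi$ are the curves of the canonical reduction system and the pseudo-Anosov components of this power. A pseudo-Anosov component is recorded by its support and its unordered pair of invariant projective laminations; the boundary curves of its support are factors as well. Two factors are \emph{compatible} if they are equal or their supports can be made disjoint. Otherwise they \emph{cross}. The following is standard \cite{BLM,I1,Mc}.

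\begin{lemma}\label{lem:factors}
Two mapping classes have commuting nonzero powers if and only if each factor of one is compatible with each factor of the other. Commuting mapping classes which generate a free abelian group of rank $r$ have, between them, at least $r$ distinct factors.
\end{lemma}

\subsection{Curves and arcs}
We use the following case of \cite[Theorem~1]{S}.

\begin{theorem}[Shackleton]\label{thm:shack}
Let $W,W'$ be compact connected orientable surfaces with nonempty boundary and $\xi(W)=\xi(W')\geq3$. Every injective simplicial map from the curve complex of $W$ to that of $W'$ is induced by a homeomorphism.
\end{theorem}

Recall also that a homeomorphism of a connected surface of positive complexity which fixes all curves preserves orientation, and that on a sphere with at least five holes it is isotopic to the identity.

Suppose $g\geq3$. For a curve $d$ on $\Sigma$, let $z_d$ be the half twist of the one-holed torus bounded by $d$ if there is one, and let $z_d=T_d$ otherwise. Thus $z_d$ fixes each curve disjoint from $d$, and its nontrivial powers move each curve crossing $d$. For a multicurve $\tau$, let $Z_\tau$ be the free abelian group with basis $\{z_d: d\in\tau\}$.

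\begin{lemma}\label{lem:Z}
Suppose $\tau$ is not a pants decomposition. A homeomorphism of $\Sigma$ which fixes each curve of $\tau$ and each curve in a piece of $\tau$ represents an element of $Z_\tau$.
\end{lemma}
\begin{proof}
It preserves orientation and fixes each curve of a pants decomposition $P\supset\tau$. As $g\geq3$ it preserves each pair of pants, and so it lies in $Z_P$. For $d\in P\setminus\tau$ it fixes a curve which crosses $d$ and no other curve of $P$, so the exponent of $z_d$ is zero.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $v$ be a hole of a connected surface and let $U$ be a set of at least two other holes. Consider the graph whose vertices are the simple arcs from $v$ to holes in $U$, two being adjacent if they are disjoint and end at different holes. This graph is connected.
\end{lemma}
\begin{proof}
We use Putman's method \cite{P}. Regard all holes as punctures and let $G$ be the pure mapping class group. Take adjacent arcs $a,a'$ ending at $u,u'$. The stabilizer of $a$ surjects onto the quotient of $G$ obtained by forgetting $u$. The kernel of that quotient is generated by the pushes of $u$ along loops disjoint from $a'$, which fix $a'$, and the push of $u$ around $v$ along $a$, which fixes $a$. So $G$ is generated by the two stabilizers, and preserves the component containing $a$ and $a'$. This component thus contains all arcs from $v$ to $u$. Any other vertex is adjacent to one of these.
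\end{proof}

Let $W$ be a piece of a multicurve, and cap off its holes with disks. A \emph{$j$--patch} is the part of $W$ inside a disk of the capped surface which contains $j$ of the caps and misses the others. The \emph{holes} of the patch are these $j$ holes, and its outer boundary is a \emph{$j$--curve}. For example, a $5$--patch is a six-holed sphere. If $W$ has positive genus, $2$--curves correspond bijectively to simple arcs between distinct holes.

A closed surface of genus $q\geq1$ has a simplicial triangulation with any given number $n\geq4q+3$ of vertices: take a connected sum of seven-vertex tori and subdivide. Applying the Alexander method \cite{FM} to the edges of a triangulation gives the following.

\begin{lemma}\label{lem:alex}
Let $W$ be a $5$--patch, or a surface of genus $q\geq 1$ with at least $4q+3$ holes. A homeomorphism of $W$ which fixes all $2$--curves is isotopic to the identity.
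\end{lemma}

\subsection{Compression bodies}
Given $M$ and $\Sigma$, compress $\Sigma$ along a maximal multicurve of meridians and fill in any resulting spheres. By the loop theorem this gives a compression body $C$ with the same meridians as $M$. A homeomorphism between exterior boundaries extends over two compression bodies exactly if it matches their meridians, and so $\cE(M)<\cE(C)$. See \cite{B,BV}. If $C$ has type $(h,p)$, then $h=h(M)$.

Let $C$ have type $(h,p)$ with $2h+p\geq4$. A \emph{simple system} is a multicurve of meridians whose disks cut $C$ into balls and the products $F_i\times[0,1]$. The twist about any curve in a piece of a simple system extends over $C$. A \emph{minimal system} is a simple system which is minimal under inclusion. If $p\geq1$, it has $h+p-1$ curves and $p$ pieces, all of positive genus.

Let $\sigma$ be a minimal system and $d\in\sigma$. Suppose that a patch has at least two holes, exactly one of which is a side of $d$, and let $c$ be its outer boundary. Then $\sigma-d+c$ is again a minimal system: the patch has been detached along $c$ and reattached along $d$. We call this an \emph{exchange} of $d$, and a \emph{slide} if the patch has two holes.

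A \emph{rose} is a minimal system $R$ in which all pieces but one have a single hole. The remaining piece $Y_R$ is its \emph{center}. A rose has $h$ nonseparating curves, and if $p\leq1$ every minimal system is a rose. If $p\geq1$, the center has
\[ k=2h+p-1 \]
holes. Sliding a nonseparating curve of a rose gives a rose. So does exchanging a separating curve for a $k$--curve, which we call a \emph{switch}.

\begin{lemma}\label{lem:roses}
Any two roses are related by a sequence of switches and slides of nonseparating curves.
\end{lemma}
\begin{proof}
Call roses equivalent if they are so related. Call a simple system $\tau$ \emph{leafy} if each of its pieces of positive genus has one hole. The roses contained in $\tau$ are obtained by deleting the curves of a maximal tree in the graph of planar pieces and, if $p\geq1$, the boundary of one nonplanar piece. Changing the last choice is a switch. Changing one edge of the tree is an exchange of a nonseparating curve, and this is a sequence of slides over the other holes of the patch. So all roses in $\tau$ are equivalent.

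A simple system $\sigma$ can be made leafy by adding, in each piece of positive genus with several holes, a curve around all of its holes. Two such systems which differ in only one piece contain a common rose, and every leafy system containing $\sigma$ contains one of them. Hence the leafy systems containing $\sigma$ determine a single equivalence class of roses. This class is unchanged if a curve is added to $\sigma$. Finally, any two simple systems are related by adding and removing curves, since any two minimal systems are related by slides \cite[Appendix~B]{B}.
\end{proof}

\section{Tight subsurfaces}\label{sec:tight}

From now until the end of Section~\ref{sec:twist}, $\Gamma$ is a subgroup of $\Mcg(\Sigma)$ and
\[ f:\Gamma\to\Mcg(\Sigma') \]
is an injection, where $\Sigma'$ is closed of genus $g'\leq g$. Our groups contain $\Z^2$, so $g'\geq2$.

A curve $x$ is \emph{twistable} if $T_x^n\in\Gamma$ for some $n>0$. We then write $E(x)$ for the set of factors of $f(T_x^n)$, and call them the factors of $x$. By Lemma~\ref{lem:factors}, twistable curves $x,y$ are disjoint if and only if all factors of $x$ are compatible with all factors of $y$. Also
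\begin{equation}\label{eq:equiv}
E(\gamma x)=f(\gamma)E(x)\qquad\text{for }\gamma\in\Gamma.
\end{equation}

A proper connected subsurface $W\subset\Sigma$ with $\xi(W)\geq1$ is \emph{twistable} if its boundary curves and all curves in it are twistable. A factor of a curve in $W$ is \emph{active in $W$} if it crosses a factor of some curve in $W$. Let $S(W)\subset\Sigma'$ be the subsurface filled by the supports of the active factors.

Each active factor crosses another one. It follows that $S(W)$ has no annular components, that active curves are non-peripheral in it, and that a factor which is compatible with all active factors is disjoint from $S(W)$. In particular, the factors of a twistable curve disjoint from $W$ are disjoint from $S(W)$. Applied to $\partial W$, this shows that $S(W)\neq\Sigma'$. Also, $S(W)$ and $S(W')$ are disjoint if $W$ and $W'$ are.

\begin{definition}
A twistable subsurface $W$ is \emph{tight} if $\xi(S(W))=\xi(W)\geq3$.
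\end{definition}

\begin{proposition}\label{prop:tight}
Every twistable $W$ satisfies $\xi(S(W))\geq\xi(W)$. If $W$ is tight, there is a homeomorphism $e_W:W\to S(W)$ such that $e_W(x)$ is the only active factor of $x$, for each curve $x$ in $W$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_m$ be a pants decomposition of $W$, and choose curves $y_i$ in $W$ such that $y_i$ crosses $x_j$ only for $j=i$. Some $a_i\in E(x_i)$ crosses a factor of $y_i$, and therefore $a_i\notin E(x_j)$ for $j\neq i$. So $a_1,\dots,a_m$ are distinct compatible active factors. Choosing a curve in the support of each pseudo-Anosov one, we obtain a multicurve in $S(W)$ with $m$ components. This proves the inequality.

Suppose that $W$ is tight. No further active factor is then compatible with all the $a_j$, so $a_i$ is the only active factor of $x_i$. Thus each curve $x$ in $W$ has exactly one active factor $a(x)$. Distinct disjoint curves give distinct compatible factors, and crossing curves give crossing factors. Any two curves in $W$ are both crossed by a third, so $S(W)$ is connected.

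Assume that $a(x)$ is pseudo-Anosov with support $V$. The count above shows that $\xi(V)=1$. Some component of $\partial V$ is then non-peripheral in $S(W)$, so it crosses an active factor. But it is a factor of $x$, contrary to uniqueness. Hence $x\mapsto a(x)$ is an injective simplicial map of curve complexes, and Theorem~\ref{thm:shack} applies.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $W,W'$ be tight, and let $V$ be a connected subsurface of both with $\xi(V)\geq1$. Then $e_W(V)=S(V)=e_{W'}(V)$, and $e_W,e_{W'}$ agree on all curves in $V$. In particular both preserve or both reverse orientation, and they are isotopic on $V$ if $V$ is a five-holed sphere.
\end{lemma}
\begin{proof}
Each curve in $V$ has a factor which is active in $V$. That factor is active in $W$ and in $W'$ as well.
\end{proof}

Tightness will always come from the following count.

\begin{lemma}\label{lem:count}
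Let $W_1,\dots,W_r$ be disjoint twistable subsurfaces, and let $\rho$ be a multicurve of twistable curves disjoint from them, which may include their boundary curves. Let $X\subset\Sigma'$ be a subsurface, possibly empty, which is disjoint from all $S(W_i)$ and from the factors of the curves of $\rho$. Then
\[ |\rho|+\xi(X)+\sum_i\xi(S(W_i))\leq 3g'-3. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factors} the curves of $\rho$ have at least $|\rho|$ factors, and these are pairwise compatible. Replace each pseudo-Anosov one by a curve in its support, and add pants decompositions of $X$ and the $S(W_i)$. The result is a multicurve on $\Sigma'$.
\end{proof}

\section{Gluing along disk systems}\label{sec:glue}

In this section $C$ is a compression body with $p\geq1$, and either $2h+p\geq5$ or $(h,p)=(0,4)$. Then $g\geq3$, minimal systems have at least two curves, and $k\geq3$. If $h\geq 1$, then $k\geq4$.

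Two minimal systems are \emph{neighbors} if they differ by an exchange; when $p=1$ we require in addition that the patch has at most three holes. The first result is purely topological.

\begin{proposition}\label{prop:glue}
Suppose that for each minimal system $\sigma$ we are given a homeomorphism $H_\sigma:\Sigma\to\Sigma'$, such that $H_\sigma^{-1}H_{\sigma'}\in Z_{\sigma\cup\sigma'}$ whenever $\sigma$ and $\sigma'$ are neighbors. Then there is a homeomorphism $H$ with $H\in H_RZ_R$ for every rose $R$.
\end{proposition}
\begin{proof}
For neighbors $\sigma,\sigma'$ let $t_d(\sigma,\sigma')$ be the exponent of $z_d$ in $H_\sigma^{-1}H_{\sigma'}$. It is zero if $d\notin\sigma\cup\sigma'$. These exponents sum to zero around any cycle of neighbors whose union is a multicurve.

\smallskip\noindent\emph{Step 1.} Fix a rose $R$ and $d\in R$. Call $c$ a \emph{replacement} if $R_c=R-d+c$ is a neighbor of $R$. We claim that $t_d(R,R_c)$ does not depend on $c$.

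It takes the same value for two disjoint replacements $c,c'$ whenever $R_c$ and $R_{c'}$ are neighbors, since neither system contains $d$. This happens if the patch of $c$ is contained in the patch of $c'$. It also happens if $c$ and $c'$ bound disjoint $2$--patches at the two sides of $d$, since $c'$ is then a $3$--curve for $R_c$.

By the first case it suffices to compare $2$--curves. Let $v$ be a side of $d$ in $Y_R$, and let $U$ be the set of holes of $Y_R$ which are not sides of $d$. Our assumptions give $|U|\geq2$. Two arcs from $v$ to $U$ which are adjacent in the graph of Lemma~\ref{lem:arcs} lie in a common $3$--patch, whose boundary is a replacement. So all $2$--curves at $v$ give the same value. If both sides of $d$ lie in $Y_R$, the second case compares them. This proves the claim.

Denote the common value by $t_d(R)$, and put
\[ \widehat H_R=H_R\prod_{d\in R}z_d^{\,t_d(R)}. \]

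\smallskip\noindent\emph{Step 2.} By Lemma~\ref{lem:roses} it remains to show that $\widehat H_R=\widehat H_{R'}$ if $R'=R-d+c$ is obtained by a switch or by a slide of a nonseparating curve. Let $Q$ be the patch. The element $\widehat H_R^{-1}\widehat H_{R'}$ lies in $Z_{R\cup R'}$, and the exponents of $z_d$ and $z_c$ in it vanish by definition. For $a\in R\cap R'$ we must show that
\[ t_a(R,R')=t_a(R)-t_a(R'). \]
This follows if there are neighbors $\sigma$ of $R$ and $\sigma'$ of $R'$ which do not contain $a$, which are equal or neighbors, and such that the union of the four systems is a multicurve. There are three cases.
\begin{itemize}
\item The move is a slide, and the second hole of $Q$ is a side of $a$. Take $\sigma=\sigma'=R-a+c=R'-a+d$.
\item The move is a slide, and $Q$ contains no side of $a$. Let $b$ be a $3$--curve in $Y_R$ around $Q$ and a side of $a$. It is a $2$--curve for $R'$. Take $\sigma=R-a+b$ and $\sigma'=R'-a+b$.
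\item The move is a switch, so that $p\geq2$. The planar surface $Q$ has $2h+p$ boundary components, and by our assumptions one of them is not a side of $a$, $c$ or $d$. Let $b$ be a $2$--curve in $Q$ around it and a side of $a$. Take $\sigma=R-a+b$ and $\sigma'=R'-a+b$.\qedhere
\end{itemize}
\end{proof}

For the rest of the section assume that $\Gamma<\cE(C)$, that all meridians are twistable, and that $g'=g$. We will use the next lemma to glue homeomorphisms between pieces.

\begin{lemma}\label{lem:sides}
Suppose we are given a multicurve $\sigma^*$ on $\Sigma'$ for each minimal system $\sigma$, and a homeomorphism $e_R$ from $Y_R$ onto a piece of $R^*$ for each rose $R$, such that:
\begin{enumerate}[(i)]
\item $\sigma^*$ has $|\sigma|$ curves and $p$ pieces, all of positive genus;
\item $E(d)\subset\sigma^*$ for $d\in\sigma$, and $E(c)\not\subset\sigma^*$ for each $2$--curve $c$ in a piece of $\sigma$;
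\item $e_R(c)\in E(c)$ for each $2$--curve or $3$--curve $c$ in $Y_R$.
\end{enumerate}
Then each $d\in\sigma$ has a single factor $\iota(d)$, and $\iota(\sigma)=\sigma^*$. Moreover, $e_R$ maps each side of $d\in R$ which lies in $Y_R$ to a side of $\iota(d)$.
\end{lemma}
\begin{proof}
Let $d\in\sigma$, and let $A_d\subset\sigma^*$ be the set of factors of the curves of $\sigma-d$. It has at least $|\sigma|-1$ elements by Lemma~\ref{lem:factors}. Since $|\sigma|\geq2$, some piece contains a side of $d$ and a side of another curve. So there is a slide $\sigma_1=\sigma-d+c$. By (ii), $A_d\subset\sigma_1^*$ and $\sigma_1^*\neq\sigma^*$. Hence $A_d$ omits exactly one curve $\iota(d)$ of $\sigma^*$. The curves of $\sigma$ have at least $|\sigma|$ factors, so $\iota(d)$ is a factor of $d$, and it is not a factor of any other curve of $\sigma$. Thus $\iota:\sigma\to\sigma^*$ is a bijection and $E(d)=\{\iota(d)\}$.

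Let $v,u$ be holes of $Y_R$ which are sides of different curves $d,a\in R$. Let $Q$ be a $2$--patch around them, with outer boundary $c$. By (iii),
\[ (R-d+c)^*=R^*-\iota(d)+e_R(c). \]
By (i) the planar surface $e_R(Q)$ is not a piece of this multicurve, so one of $e_R(v),e_R(u)$ is a side of $\iota(d)$. By symmetry the other is a side of $\iota(a)$. If $|R|\geq3$, we use two different curves $a$ and conclude that $e_R(v)$ is a side of $\iota(d)$.

Otherwise $R=\{d,a\}$ and $(h,p)=(2,1)$. Assume that $e_R(v)$ is a side of $\iota(a)$. Then both sides of $a$ go to $\iota(d)$, and both sides of $d$ go to $\iota(a)$. Let $c$ be a $3$--curve around $v$ and both sides of $a$. Then $(R-d+c)^*=\{\iota(a),e_R(c)\}$ has two pieces, contradicting (i).
\end{proof}

We consider two settings, which differ in the choice of \emph{test curves} for a minimal system $\sigma$.
\begin{description}
\item[Full setting] All curves in pieces of minimal systems are twistable. The test curves of $\sigma$ are all curves in its pieces.
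\item[Planar setting] We have $p=1$ and $h\geq10q$, where $q$ is the genus of $F_1$. The test curves of $\sigma$ are its $j$--curves for $2\leq j\leq4$.
\end{description}
In either setting, a homeomorphism which fixes the curves of a rose $R$ and its test curves lies in $Z_R$, by Lemmas~\ref{lem:Z} and~\ref{lem:alex}. Note also that
\begin{equation}\label{eq:trivial}
\bigcap_{R\text{ a rose}}Z_R=\{1\},
\end{equation}
since any curve of a rose can be removed by a slide or a switch.

\begin{definition}
A \emph{chart} for a minimal system $\sigma$ is a homeomorphism $H_\sigma:\Sigma\to\Sigma'$ such that $E(d)=\{H_\sigma(d)\}$ for all $d\in\sigma$, and
\[ E(x)\setminus H_\sigma(\sigma)=\{H_\sigma(x)\} \]
for all test curves $x$ of $\sigma$.
\end{definition}

\begin{theorem}\label{thm:charts}
In either setting, if each minimal system has a chart, then $f$ is conjugation by a homeomorphism $\Sigma\to\Sigma'$.
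\end{theorem}
\begin{proof}
Let $\sigma$ and $\sigma'=\sigma-d+c$ be neighbors. Since $c$ is a test curve of $\sigma$, we have $H_\sigma(c)\in E(c)=\{H_{\sigma'}(c)\}$. The same applies to $d$, so the two charts agree on $\sigma\cup\sigma'$. If $x$ is a test curve of both systems, then $H_\sigma(x)$ is a factor of $x$ which does not belong to $H_\sigma(\sigma')=H_{\sigma'}(\sigma')$. So it equals $H_{\sigma'}(x)$.

In the full setting, $H_\sigma^{-1}H_{\sigma'}\in Z_{\sigma\cup\sigma'}$ by Lemma~\ref{lem:Z}. In the planar setting, the pieces of $\sigma\cup\sigma'$ are a patch with at most three holes and a surface of genus $q$ with at least $2h-2\geq4q+3$ holes. The curves in the former and the $2$--curves of the latter are test curves of both systems. So the same conclusion follows from Lemmas~\ref{lem:alex} and~\ref{lem:Z}.

Proposition~\ref{prop:glue} now gives a single homeomorphism $H$ which is a chart for every rose. Let $\gamma\in\Gamma$. It permutes the roses, and by \eqref{eq:equiv} the mapping class $\gamma^{-1}H^{-1}f(\gamma)H$ fixes all curves and all test curves of every rose. It is trivial by \eqref{eq:trivial}.
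\end{proof}

\section{Rigidity for compression body groups}\label{sec:cb}

\begin{proof}[Proof of Theorem~\ref{thm:cb}]
For $p=0$ the hypothesis says that $C$ is a handlebody of genus at least $3$, and the statement is the main theorem of \cite{H}. Assume $p\geq1$. We are in the full setting, with $\Sigma'=\Sigma$.

Let $R$ be a rose. Apply Lemma~\ref{lem:count} to $Y_R$, with $\rho$ consisting of $R$ and pants decompositions of the other pieces. Since $|\rho|=3g-3-\xi(Y_R)$ and $\xi(Y_R)\geq3$, the center $Y_R$ is tight. Put $e_R=e_{Y_R}$. The centers of consecutive roses in Lemma~\ref{lem:roses} share a subsurface of positive complexity. By Lemma~\ref{lem:overlap} we may orient $\Sigma'$ so that all $e_R$ preserve orientation.

Let $\sigma$ be a minimal system. Each piece $W$ of $\sigma$ lies in the center of some rose $R$: make $\sigma$ leafy as in the proof of Lemma~\ref{lem:roses}, and delete a maximal tree and the boundary of the nonplanar piece contained in $W$. So $S(W)=e_R(W)$ is homeomorphic to $W$. The $p$ subsurfaces $S(W)$ are disjoint and their Euler characteristics add up to $\chi(\Sigma')$. They are therefore the pieces of a multicurve $\sigma^*$ with $|\sigma|$ components.

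The factors of $d\in\sigma$ are disjoint from all $S(W)$, and hence belong to $\sigma^*$. For a curve $x$ in $W$, the same is true for all factors of $x$ other than $e_R(x)$, since these are not active in $W$. So Lemma~\ref{lem:sides} applies.

A side of $d\in\sigma$ which lies in $W$ is either a hole of $Y_R$ or parallel to a curve in $Y_R$. In both cases $e_R|_W$ maps it to a side of $\iota(d)$; in the second case this holds because $e_R(d)\in E(d)$. Hence the orientation preserving homeomorphisms $W\to S(W)$ can be glued to a homeomorphism $H_\sigma:\Sigma\to\Sigma'$. It is a chart, and Theorem~\ref{thm:charts} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Suppose that the groups are commensurable. The group of a compression body of genus $g\geq2$ contains the twists about a pants decomposition, so the largest rank of an abelian subgroup is $3g-3$. The two exterior boundaries therefore have the same genus. By Theorem~\ref{thm:cb} we may identify them so that a single group $\Gamma$ has finite index in $\cE(C)$ and in $\cE(C')$. We recover $C$ from the action of $\Gamma$ on $H_1(\Sigma;\Q)$, by an argument which applies equally to $C'$.

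The span $V$ of the meridians is an invariant isotropic subspace of dimension $h$. Suppose $p\geq1$, and let $U$ be any invariant isotropic subspace. The space $V^\perp$ is spanned by curves $a$ which are nonseparating in the pieces of a minimal system. Each such $a$ is twistable, and meets another twistable curve $b$ once. If $U$ paired nontrivially with $a$, it would contain $[a]$ and then $[b]$, which is impossible. So $U\subset V$.

Thus $h$ is always the largest dimension of an invariant isotropic subspace. If $h=g$, then $C$ is a handlebody. Otherwise $V$ is determined, and $V^\perp/V=\bigoplus_iH_1(F_i;\Q)$ is a decomposition into irreducible modules for all sufficiently small finite index subgroups of $\Gamma$. This determines the genera of the $F_i$, and hence $C$.
\end{proof}

\section{Rigidity for twist groups}\label{sec:twist}

Most of this section is devoted to the following special case of Theorem~\ref{thm:main}.

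\begin{proposition}\label{prop:planar}
Let $C$ have type $(h,1)$, with interior boundary $F$ of genus $q$, and suppose that $h\geq10q$. If $\Gamma<\cE(C)$ and all meridians are twistable, then $g'=g$ and $f$ is conjugation by a homeomorphism.
\end{proposition}

Fix a rose $R$ and write $Y=Y_R$. This is a copy of $F$ with $k=2h\geq20q$ holes, and $g=h+q$. All curves in patches are meridians, so all $5$--patches are twistable. Call a $5$--patch $B$ \emph{bad} if it is not tight, that is, if $\xi(S(B))\geq4$.

\begin{lemma}\label{lem:fewbad}
A family of disjoint bad patches has at most $3q-2$ members.
\end{lemma}
\begin{proof}
Suppose there are $r$ of them, and enclose them in a $k$--patch. A pants decomposition of the $k$--patch, together with its outer boundary, has $k-1$ curves. Choose one containing the outer boundaries of the bad patches, delete the $3r$ curves inside them, and add $R$. This gives a multicurve $\rho$ of $3h-1-3r$ meridians. By Lemma~\ref{lem:count},
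\[ (3h-1-3r)+4r\leq 3g-3=3h+3q-3.\qedhere \]
\end{proof}

Choose a maximal family $B_1,\dots,B_r$ of disjoint bad patches. Call a hole of $Y$, an arc or a patch \emph{free} if it is disjoint from all $B_i$. By maximality, each free $5$--patch is tight. The number of free holes is at least $20q-5(3q-2)=5q+10$.

\begin{lemma}\label{lem:local}
Let $\Delta$ be a free $j$--patch with $1\leq j\leq5$. For free $5$--patches $\Delta'\supset\Delta$, the isotopy class of the embedding $e_\Delta=e_{\Delta'}|_\Delta$ does not depend on $\Delta'$. The embeddings $e_\Delta$ either all preserve or all reverse orientation.
\end{lemma}
\begin{proof}
We use descending induction on $j$. The case $j=5$ is trivial and $j=4$ is Lemma~\ref{lem:overlap}. Let $j\leq3$. The free $(j+1)$--patches containing $\Delta$ are obtained by joining $\Delta$ to another free hole by a free arc. If two such arcs are disjoint and end at different holes, the two patches lie in a common free $(j+2)$--patch, and so they induce the same embedding of $\Delta$. Now apply Lemma~\ref{lem:arcs}.

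The behavior on orientations is the same for two patches one of which contains the other. Any two free holes lie in a common free patch, which gives the last claim.
\end{proof}

Orient $\Sigma'$ so that all $e_\Delta$ preserve orientation. We spell out what Lemma~\ref{lem:local} provides.

By the case $j=1$, each free hole $v$ determines a side $e(v)$ of a curve on $\Sigma'$. Since any two free holes lie in a common free patch, these sides are distinct, and the curves form a multicurve $\mu$. Let $\Sigma'_\mu$ be the surface $\Sigma'$ cut along $\mu$. A free patch with at most four holes can be enlarged to contain any further free hole, so its image lies in $\Sigma'_\mu$.

By the case $j=2$, each free simple arc $a$ between distinct free holes $u,v$ determines an arc $e(a)$ in $\Sigma'_\mu$ from $e(u)$ to $e(v)$. Say that three such arcs form a \emph{triangle} if they join three distinct holes in pairs and cut off a disk from $Y$. Then:
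\begin{enumerate}[(a)]
\item disjoint arcs with at most one end hole in common have disjoint images;
\item for three disjoint arcs from $v$ to three different holes, the cyclic order at $v$ is preserved;
\item triangles are mapped to triangles, preserving orientation.
\end{enumerate}
Indeed, each of these configurations lies in a free patch with at most four holes. To realize all image arcs at once, regard the holes of $\Sigma'_\mu$ as cusps of a hyperbolic metric and take geodesics.

\begin{lemma}\label{lem:nobad}
There are no bad patches, and $g'=g$.
\end{lemma}
\begin{proof}
Fix a free hole $w$. Choose a simplicial triangulation of $F$ whose vertices are the other free holes, such that $w$ and all $B_i$ lie inside a single face, which we call special. Let $X\subset Y$ be a regular neighborhood of the union of the vertex holes, the edges and the non-special faces. The complement of $X$ in $Y$ is a patch which contains $w$ and the $B_i$.

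By (a) and (b), the images of the edges form a graph with the same cyclic orders as the $1$--skeleton. By (c), the boundary cycles which come from non-special faces bound triangles. This gives an embedding $e:X\to\Sigma'$.

The boundary component of $e(X)$ coming from the special face is essential. To see this, join a vertex of that face to $w$ by a free arc inside the face. By (a) and (b) its image enters the corresponding complementary region of the image graph and stays there. It ends at $e(w)$, so that region is not a disk. Hence $e(X)$ is an essential subsurface of complexity $\xi(X)$.

The $2$--curves $x$ around the edges fill $X$, since a curve disjoint from all of them lies in a face. So their images fill $e(X)$. Each image $e(x)$ is a factor of $x$, and crosses another such image. It follows that the factors of any twistable curve disjoint from $X$ are disjoint from $e(X)$. In particular this is true for the $S(B_i)$.

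Let $\rho$ be a multicurve which completes pants decompositions of $X$ and of the $B_i$ to one of $\Sigma$. It consists of $R$ and of curves bounding patches, so all its curves are meridians, and $|\rho|=3g-3-\xi(X)-3r$. Lemma~\ref{lem:count}, applied with the subsurface $e(X)$, gives
\[ 3g-3+r=|\rho|+\xi(X)+4r\leq3g'-3. \]
As $g'\leq g$, this forces $r=0$ and $g'=g$.
\end{proof}

All holes, arcs and patches of $Y$ are thus free. Put $R^*=\mu$.

\begin{lemma}\label{lem:center}
The multicurve $R^*$ has a single piece. There is a homeomorphism $e_R$ from $Y$ onto it, such that $E(d)\subset R^*$ for all $d\in R$, and $E(x)\setminus R^*=\{e_R(x)\}$ for all $j$--curves $x$ with $2\leq j\leq 4$.
\end{lemma}
\begin{proof}
Choose a simplicial triangulation of $F$ whose vertices are all the holes of $Y$. By (a), (b) and (c) there is an orientation preserving homeomorphism $e_R$ from $Y$ onto a piece of $R^*$ with $e_R(a)=e(a)$ for each edge $a$. Since $\chi(Y)=\chi(\Sigma')$, there is no other piece.

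We claim that $e_R(a)=e(a)$ for every simple arc $a$ between distinct holes $u,v$, and use induction on the number of times $a$ crosses the edges. If there are no crossings, $a$ is an edge. Otherwise, the first edge crossed by $a$ is opposite to $u$ in a face, so it has an end $w\notin\{u,v\}$. Take the point of $a$ on this edge which is closest to $w$, and push it along the edge into $w$. This gives arcs $a'$ from $u$ to $w$ and $a''$ from $w$ to $v$, each with fewer crossings than $a$, which form a triangle with $a$. The third side of a triangle is determined by the other two and the orientation. So the claim follows from (c).

By the claim, $e_R$ and $e_\Delta$ agree on all $2$--curves of any $5$--patch $\Delta$. These curves fill $\Delta$, so the two images of $\Delta$ coincide, and $e_\Delta=e_R|_\Delta$ by Lemma~\ref{lem:alex}.

The factors of $d\in R$ are disjoint from $S(\Delta)=e_R(\Delta)$ for all $5$--patches $\Delta$. These patches fill $Y$, so $E(d)\subset R^*$. Now let $x$ be a $j$--curve with $2\leq j\leq4$. For each $5$--patch $\Delta$ containing the patch of $x$, the curve $e_R(x)$ is the only factor of $x$ which is active in $\Delta$, and the other factors are disjoint from $e_R(\Delta)$. These patches fill $Y$ as well, because any curve in the complement of the patch of $x$ is crossed by some arc from that patch to another hole. So the other factors of $x$ lie in $R^*$.
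\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
We have $g'=g$ by Lemma~\ref{lem:nobad}. Every minimal system is a rose, and Lemma~\ref{lem:center} verifies the hypotheses of Lemma~\ref{lem:sides}. So $e_R$ maps the two sides of each $d\in R$ to the two sides of its only factor. Regluing gives a homeomorphism $\Sigma\to\Sigma'$, which is a chart for $R$ in the planar setting. Now apply Theorem~\ref{thm:charts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the characteristic compression body of $M$. Put $m=\min\{h(M),g-1\}$ and $q=g-m$. The hypotheses give $q\geq1$ and $m\geq10q$.

Call a set $\rho$ of $m$ nonseparating curves of a rose of $C$ a \emph{frame}. Compressing $\Sigma$ along $\rho$ gives a compression body $C_\rho$ of type $(m,1)$, all of whose meridians are meridians of $M$. By Proposition~\ref{prop:planar}, the restriction of $f$ to $\Gamma\cap\cE(C_\rho)$ is conjugation by a homeomorphism $H_\rho$. In particular $g'=g$, and $E(x)=\{H_\rho(x)\}$ for each meridian $x$ of $C_\rho$.

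Suppose that frames $\rho,\rho'$ have $m-1$ curves in common. Then $H_\rho^{-1}H_{\rho'}$ fixes all meridians of the compression body obtained by compressing these curves. The center of a rose of that compression body has genus $q+1$ and $2m-2\geq4(q+1)+3$ holes. By Lemmas~\ref{lem:alex} and~\ref{lem:Z} and by \eqref{eq:trivial}, a homeomorphism which fixes all of its meridians is isotopic to the identity. So $H_\rho=H_{\rho'}$.

By Lemma~\ref{lem:roses}, any two frames are joined by a sequence of frames in which consecutive ones have $m-1$ curves in common. Hence $H=H_\rho$ does not depend on $\rho$. Each $\gamma\in\Gamma$ permutes the frames. By \eqref{eq:equiv}, $\gamma^{-1}H^{-1}f(\gamma)H$ fixes all meridians of every $C_\rho$, and is therefore trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
We may assume that the genus of $\partial N$ is at most that of $\partial M$. By Theorem~\ref{thm:main} the isomorphism is conjugation by a homeomorphism $H:\partial M\to\partial N$. If $x$ is a meridian of $M$, a nontrivial power of $T_{H(x)}$ extends over $N$. By a theorem of McCullough \cite{McC2}, if a homeomorphism of a compact orientable $3$--manifold restricts on the boundary to a nontrivial power of a single Dehn twist, then the twist curve bounds a disk. So $H(x)$ is a meridian of $N$. The same holds for $H^{-1}$, and hence $H$ extends over the characteristic compression bodies.

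Conversely, a homeomorphism of $\Sigma$ which preserves the set of meridians normalizes $\cT(M)$. If it acts trivially on a finite index subgroup, it fixes all meridians, and is isotopic to the identity as in the previous proof.
\end{proof}

\section{Flexibility in the three remaining types}\label{sec:flex}

Let $C$ have type $(2,0)$, $(1,2)$ or $(0,3)$. In the first two cases let $\lambda$ be the core of one solid torus summand. In the third let $\lambda$ be an arc in $C$ from $F_1$ to $F_2$. Call a meridian \emph{odd} if its disk meets $\lambda$ an odd number of times. Let $\mathcal O$ be the graph whose vertices are the odd meridians, with edges given by disjointness. A tree on which the genus two handlebody group acts is also used in \cite{HaH}.

\begin{lemma}\label{lem:tree}
The graph $\mathcal O$ is a tree in which every vertex has infinite valence.
\end{lemma}
\begin{proof}
We first show that there are no triangles. In type $(2,0)$, three disjoint nonseparating disks cut off a ball, so they are not all odd. In type $(1,2)$, three disjoint odd disks cut $C$ into three cyclically arranged parts. In type $(0,3)$ they are linearly ordered between $F_1$ and $F_2$. In both cases each part between two consecutive disks has to contain one of the remaining $F_i$, and there are too few of these.

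The valence is infinite by inspection. In type $(2,0)$ the complement of an odd meridian is a four-holed sphere, which contains infinitely many odd ones. In the other types, cutting along an odd disk leaves a part of type $(0,2)$, and we can push a copy of the disk along loops which cross the separating meridian of that part.

It remains to show that the flag complex of $\mathcal O$ is connected and simply connected. We adapt the surgery argument of McCullough \cite{McC1}. Represent curves by geodesics, and fix an odd meridian $d_0$. In the universal cover of $C$, each lift of a meridian is closed and separates the preimage of $\Sigma$. A \emph{wave} for a meridian $x$ is a subarc of $d_0$ with interior disjoint from $x$, whose lift has both ends on the same lift of $x$. If a lifted subarc of $d_0$ crosses a lift of $x$ twice, it contains a wave for $x$, by an innermost arc argument. In particular, every meridian crossing $d_0$ has a wave.

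Given finitely many vertices, not all disjoint from $d_0$, choose a shortest wave $w$ for any of them, say for $x$. If $y$ is one of the vertices and is adjacent to $x$, then $y$ misses $w$. Otherwise a lift of $w$ would cross a lift of $y$ twice, giving a shorter wave. A regular neighborhood of $x\cup w$ is a pair of pants. Its two new boundary curves are null-homotopic in $C$, and their parities add up to that of $x$. So one of them is an odd meridian $x'$. It is disjoint from $x$ and from all such $y$, and meets $d_0$ fewer times than $x$ does. Repeatedly replacing $x$ by $x'$ moves any vertex or loop, by a homotopy in the flag complex, into the star of $d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Choose an embedded path $y',d',d,d'',y''$ in $\mathcal O$. Both $y'$ and $y''$ cross $d$. Let $\Gamma<\cE(C)$ be a finite index subgroup which preserves the class of $\lambda$ in $H_1(C,\bigcup F_i;\Z/2)$, so that it acts on $\mathcal O$. Since $\pi_1(\Sigma)$ is conjugacy separable \cite{St}, the curves $d',d,d''$ can be distinguished in a finite characteristic quotient. After shrinking $\Gamma$ we may thus assume that they lie in three different orbits.

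Let $\varepsilon$ be the edge between $d$ and $d'$. It is not inverted by $\Gamma$. Collapsing all edges outside its orbit expresses $\Gamma$ as an amalgam or HNN extension over the stabilizer $\Gamma_\varepsilon$, and the edge between $d$ and $d''$ is among those collapsed. Choose $N>0$ with $z=T_d^N\in\Gamma$. Then $z$ is central in $\Gamma_\varepsilon$. Twisting the splitting by $z$ gives an automorphism $\phi$ of $\Gamma$ which is the identity on the stabilizers of $d$ and $d''$, and is conjugation by $z$ on the stabilizer of $d'$.

For suitable $n>0$ we therefore have
\[ \phi(T_{y''}^n)=T_{y''}^n,\qquad \phi(T_{y'}^n)=T_{z(y')}^n. \]
If $\phi$ were induced by a homeomorphism, it would follow that $i(z(y'),y'')=i(y',y'')$. But by \cite[Proposition~3.4]{FM},
\[ i(z(y'),y'')\geq N\,i(d,y')\,i(d,y'')-i(y',y''), \]
so this fails for large $N$.
\end{proof}

\end{document}
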